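\documentclass[11pt,onecolumn]{IEEEtran}

\usepackage{times}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{I}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof of the Superposition Partial Decode and Forward
Theorem for Parallel Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof of the theorem of Parvaresh and Etkin on
superposition-partially-decode-and-forward relaying in Gaussian parallel
relay networks is presented. Joint decoding of the codebook levels is
replaced by a rule, common to the relays and the destination, that looks
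ahead in the code tree and decides a single index. Each decision is a
point-to-point test whose reliability follows from one rate constraint of
the theorem, Markov's inequality, and the law of large numbers. The proof
uses no typical sets and produces no redundant constraints that must later
be eliminated. It holds for any joint distribution of the auxiliary random
variables, so the binary and ternary schemes follow by substitution.
\end{abstract}


\section{Introduction}

A relay that decodes only part of a message can use that part to decide how
to process the rest of its received signal. A natural setting for this kind
of cooperation is the Gaussian \emph{parallel relay network} of Schein and
Gallager \cite{SG00,S01}, in which a source reaches a destination only
through a layer of $N$ relays. In the classical schemes for this network
the relays either decode the whole message, or decode nothing and amplify
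what they receive, possibly in prearranged bursts.

Parvaresh and Etkin \cite{PE12} combined these options in a scheme called
superposition-partially-decode-and-forward (SPDF). The message selects a
path in a tree of codewords with $K$ levels. Each relay recovers an initial
segment of the path, and transmits a symbol-by-symbol function of that
segment and its received signal. Their main coding theorem
\cite[Theorem~3]{PE12} gives the rates achieved by this scheme, and their
results at low signal to noise ratio (SNR) are evaluations of it.

In the original proof each receiver decodes all of its levels at once by
joint typicality. The wrong paths are sorted by the level at which they
leave the correct one, and each class is bounded with a typicality
estimate. This yields more rate constraints than the theorem has, and the
surplus must be recognized as redundant. The typical sets also require the
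auxiliary random variables to have a density, so the binary and ternary
schemes used at low SNR need separate limiting arguments.

In this work we decode one level at a time. To decide its $k$th index, a
receiver finds the most likely continuation, down to a prescribed depth, of
the path it has decided so far, and \emph{keeps only the first step}. If
the earlier decisions are correct, every path that can cause an error
leaves the correct path at the same node. Given that node, all such paths
are independent of the received signal, exactly as in point-to-point
coding. We choose the depth so that the rate constraint needed for this
test is one of the hypotheses of the theorem. A stronger relay simply
repeats the tests of the weaker ones. The wrong paths therefore need no
sorting, no constraints have to be combined, and no density is needed for
the auxiliary random variables.

Subsections~\ref{ssec:related} and \ref{ssec:notation} discuss earlier work
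and fix the notation. Section~\ref{sec:model} describes the network,
Section~\ref{sec:achievable} states the results, and
Section~\ref{sec:conclusion} concludes the paper. The complete proof of the
main theorem consists of Appendices~\ref{app:SPDF} and \ref{app:test}.

\subsection{Related work}
\label{ssec:related}

The code tree is the superposition code of Cover \cite{Cover72} and
Bergmans \cite{Bergmans73}. We use it, the relay functions, and the block
schedule as in \cite{PE12}. What we change is the decoding rule and its
analysis.

Likelihood ratios have been used in place of typical sets at least since
Shannon \cite{Shannon57}. Our Lemma~\ref{lem:test} is of this classical
kind, and we claim no novelty for it. It is a conditional form of the random
coding union bound of \cite{PPV10}, relaxed by Markov's inequality, and it
plays the role of the packing lemma of \cite{EK11}. Likelihood-based
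analyses of two-level superposition codes are given by Yassaee, Aref, and
Gohari \cite{YAG13} and by Scarlett, Martinez, and Guill\'en i F\`abregas
\cite{SMG13}. Their decoders estimate the two levels together. Extended to
$K$ levels, such a decoder retains the sorting of the wrong paths and the
redundant relay constraints described above.

Deciding one index with the help of codewords that are not themselves
decoded is known as indirect or non-unique decoding, and is due to Nair and
El Gamal \cite{NE09} and Chong et al.\ \cite{CMGE08}. That it often
shortens an error analysis is noted in \cite{BP13}. Looking ahead in a tree
and keeping only the first branch is also the principle of feedback
decoding of convolutional codes \cite{Heller75}.

General coding theorems for acyclic networks have been proved by Lee and
Chung \cite{LC14}, using typicality, and by Liu and Li \cite{LL24}, using
the Poisson matching lemma. The latter is the closest to our argument. It
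also combines an ordered sequence of decisions with non-unique decoding,
and compares the actual network with an error-free one. It is stated for
finite alphabets, and handles non-unique decoding by refining distributions
with exponential processes. Our observation is that for SPDF, with the right
look-ahead depths, the point-to-point bound alone is enough. We do not
invoke any of these coding theorems.

\subsection{Notation}
\label{ssec:notation}

We write $U_k^\ell$ for $(U_k,\ldots,U_\ell)$, and similarly for strings of
indices. A string with $\ell<k$ is empty. Boldface letters denote sequences
of $n$ symbols, indexed by time as in $V[t]$. The energy of a sequence is
the sum of the squares of its symbols. A conditional density with boldface
arguments stands for the product of its values over $t=1,\ldots,n$. Rates
are non-negative, and rates and mutual information $\I$ are measured in
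bits. All functions are Borel measurable.


\section{Communication model}
\label{sec:model}

We use the normalized model of \cite{PE12}. At time $t$ the source
transmits $X_S[t]$ and relay $i$ transmits $X_i[t]$. The relays and the
destination receive
\begin{align*}
Y_i[t] &= \sqrt{g_i}\,X_S[t]+Z_i[t], \qquad i=1,\ldots,N,\\
Y_D[t] &= \sum_{i=1}^N \sqrt{h_i}\,X_i[t]+Z_D[t],
\end{align*}
where all the noise variables are independent $\cN(0,1)$, $h_i\ge 0$, and
the relays are numbered so that $0\le g_1\le\cdots\le g_N$.

A code of length $n$ and rate $R$ has $\lfloor 2^{nR}\rfloor$ equally
likely messages. The source signal is a function of the message, $X_i[t]$
is a function of $Y_i[1],\ldots,Y_i[t-1]$, and the destination estimates
the message from $\bY_D$. The source signal must have energy less than $n$
for every message, and each relay signal must have energy less than $n$ for
every received sequence. The rate $R$ is \emph{achievable} if there are
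such codes whose average probability of error tends to zero as
$n\to\infty$.


\section{Achievable rates}
\label{sec:achievable}

\subsection{The SPDF communication scheme}

In the basic form of SPDF, the first level codeword specifies the source
power and the relay gains at each time, and all the relays decode it. The
following theorem covers any finite number of power levels. With
$\sigma_0=0$ and $\kappa_{i0}=0$, the cases $q=2$ and $q=3$ are the binary
and ternary schemes of \cite[Theorems~1 and 2]{PE12}.

\begin{thm}
\label{thm:qary}
Let $\Pr(Q=s)=\delta_s$ for $s=0,\ldots,q-1$, and given $Q=s$ let
$X_S\sim\cN(0,\sigma_s^2)$, where zero variance is allowed. For gains
$\kappa_{is}\ge0$ and independent $\cN(0,1)$ noises, let
$Y_i=\sqrt{g_i}X_S+Z_i$ and $Y_D=\sum_i\sqrt{\kappa_{iQ}h_i}\,Y_i+Z_D$.
Suppose that $\sum_s\delta_s\sigma_s^2<1$ and that
$\sum_s\delta_s\kappa_{is}(g_i\sigma_s^2+1)<1$ for every $i$. Then
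$R_1+R_2$ is achievable whenever
\[
R_1<\I(Q;Y_1),\qquad R_2<\I(X_S;Y_D|Q),\qquad R_1+R_2<\I(Q,X_S;Y_D).
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:qary}.
\end{proof}

In the general scheme there are $K$ levels. Relay $i$ decodes the first
$f(i)$ of them and applies an arbitrary transfer function $w_i$. The next
statement is the main theorem, \cite[Theorem~3]{PE12}.

\begin{thm}
\label{thm:SPDF}
Let $K\ge1$ and let $f:\{1,\ldots,N\}\to\{0,\ldots,K\}$ be non-decreasing.
Let $U_1,\ldots,U_K$ be real random variables with any joint distribution,
let $w_i:\R^{f(i)+1}\to\R$, and set
\begin{equation}
\label{eq:V}
V_i=\sqrt{g_i}\,U_K+Z_i,\qquad
V_D=\sum_{i=1}^N\sqrt{h_i}\,w_i\big(U_1^{f(i)},V_i\big)+Z_D,
\end{equation}
where $Z_1,\ldots,Z_N,Z_D$ are i.i.d.\ $\cN(0,1)$ and independent of
$U_1^K$. Suppose that
\begin{equation}
\label{eq:power}
\E[U_K^2]<1,\qquad
\E\big[w_i(U_1^{f(i)},V_i)^2\big]<1,\quad i=1,\ldots,N.
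\end{equation}
For $1\le k\le f(N)$ let $i_k=\min\{j:f(j)\ge k\}$ be the weakest relay
that decodes level $k$. Then $R=R_1+\cdots+R_K$ is achievable whenever
\begin{align}
\sum_{m=k}^{f(i_k)}R_m&<\I\big(U_k^{f(i_k)};V_{i_k}\,\big|\,U_1^{k-1}\big),
&&k=1,\ldots,f(N),\label{eq:relay}\\
\sum_{m=k}^{K}R_m&<\I\big(U_k^{K};V_D\,\big|\,U_1^{k-1}\big),
&&k=1,\ldots,K.\label{eq:dest}
\end{align}
\end{thm}
\begin{proof}
See Appendix~\ref{app:SPDF}.
\end{proof}

We note that \cite{PE12} also assumes $K\le N+1$ and a continuous
distribution for $U_1^K$. Neither assumption is needed here.

The index $i_k$ is printed in \cite{PE12} as $\min\{j:f(j)=k\}$. This
agrees with our $i_k$ whenever it is defined. If $f$ skips a level
$k<f(N)$, the printed index is undefined, and \eqref{eq:relay} is the
constraint that the error analysis in \cite{PE12} requires for that level.
It cannot be omitted. For example, take $N=K=2$, $f\equiv2$, $g_1=g_2=1$,
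$h_1=h_2=h$, and $w_i(u_1,u_2,v)=u_2$, with $U_1$ and $U_2-U_1$ independent
$\cN(0,1/4)$. Without \eqref{eq:relay} for $k=1$, we could take $R_2=0$ and
any $R_1<\frac12\log_2(1+2h)$. For $h>1$ this would allow rates above
$\frac12\log_2 3$, the capacity from the source to the two relays together.

\subsection{Decoding one level at a time}

Every decision in the network is an instance of the following
point-to-point test. In our application $A$ is the part of the path that is
already known, $B$ is its correct continuation, and the sequences $\bB_s$
are the continuations that begin with a wrong step. These sequences may
depend on each other in any way. This is why the branching of the tree
below the first step never has to be examined.

\begin{lem}
\label{lem:test}
Let $A$ and $B$ be random vectors, with $A$ possibly empty, and let $V$ have
a positive conditional density $p(v|a,b)$ given them. Fix
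$\rho<\I(B;V|A)$. For each $n$, let $(\bA,\bB,\bV)$ consist of $n$ i.i.d.\
copies of $(A,B,V)$. Let $\bB_1,\bB_2,\ldots$ be at most $2^{n\rho}$ random
sequences, each having conditional distribution $\prod_t P_{B|A=A[t]}$
given $(\bA,\bB,\bV)$. Then
\[
\lim_{n\to\infty}
\Pr\big\{p(\bV|\bA,\bB_s)\ge p(\bV|\bA,\bB)\text{ for some }s\big\}=0.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:test}.
\end{proof}


\section{Conclusion}
\label{sec:conclusion}

We proved the SPDF theorem with a single decoding rule and a single
point-to-point estimate. The $k$th constraint in \eqref{eq:relay} lets the
relays decide the $k$th index, and the $k$th constraint in \eqref{eq:dest}
does the same for the destination. Since the argument only uses the
densities of the received signals, which the noise provides, it applies
without change to discrete, continuous, and mixed codebook distributions.


\appendices

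\section{Proof of Theorem~\ref{thm:qary}}
\label{app:qary}

Apply Theorem~\ref{thm:SPDF} with $K=2$, $(U_1,U_2)=(Q,X_S)$, $f\equiv1$,
and $w_i(s,y)=\sqrt{\kappa_{is}}\,y$. Then $V_i=Y_i$, $V_D=Y_D$, and
$i_1=1$. Conditions \eqref{eq:power}--\eqref{eq:dest} are the stated power
and rate conditions.\hfill$\blacksquare$


\section{Proof of Theorem~\ref{thm:SPDF}}
\label{app:SPDF}

We call the relays and the destination \emph{receivers}, and put $f(D)=K$.

\emph{Look-ahead depths:}
For a receiver $j$ and a level $1\le k\le f(j)$, let $\ell=\ell(j,k)$ be
$K$ if $j=D$, and $f(i_k)$ if $j$ is a relay. Then
\begin{equation}
\label{eq:test}
R_k+\cdots+R_\ell<\I\big(U_k^\ell;V_j\,\big|\,U_1^{k-1}\big).
\end{equation}
For $j=D$ this is \eqref{eq:dest}. For a relay we have $j\ge i_k$, so
$\sqrt{g_{i_k}}=\alpha\sqrt{g_j}$ for some $\alpha\in[0,1]$. With an
independent $Z'\sim\cN(0,1)$, the variable
$\alpha V_j+\sqrt{1-\alpha^2}\,Z'$ has the same distribution given $U_1^K$
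as $V_{i_k}$. Hence \eqref{eq:test} follows from \eqref{eq:relay} by the
data processing inequality.

Fix an integer $J$ so large that the inequalities \eqref{eq:test} remain
true when all the rates are multiplied by $1+2/J$. Let
$M_k=\lceil2^{n(1+2/J)R_k}\rceil$. We first describe the transmission of
one string $\mu_1^K$, with $\mu_k\in\{1,\ldots,M_k\}$, using $n$ symbols on
each hop.

\emph{Code construction:}
For $k=1,\ldots,K$ in turn, and for each string $\nu_1^k$, draw a codeword
$\bU_k(\nu_1^k)$. Its $t$th symbol is drawn from $P_{U_k|U_1^{k-1}}$,
evaluated at the $t$th symbols of
$\bU_1(\nu_1),\ldots,\bU_{k-1}(\nu_1^{k-1})$. All draws at level $k$ are
independent given the lower levels. Write
$\bU(\nu_1^k)=\big(\bU_1(\nu_1),\ldots,\bU_k(\nu_1^k)\big)$ for the
codewords along the path $\nu_1^k$. The source sends $\bU_K(\mu_1^K)$.

\emph{Decoding:}
By \eqref{eq:V}, $V_j=T_j+Z_j$ with $Z_j$ independent of $(U_1^K,T_j)$.
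Thus $V_j$ has the positive conditional density
$p_j(v|u_1^\ell)=\E[\varphi(v-T_j)\,|\,U_1^\ell=u_1^\ell]$, where $\varphi$
is the $\cN(0,1)$ density. Receiver $j$ forms its estimates
$\hat\mu_1,\ldots,\hat\mu_{f(j)}$ in order. At level $k$ it maximizes
\[
p_j\big(\bY_j\,\big|\,\bU(\nu_1^\ell)\big)
\quad\text{over all }\nu_1^\ell\text{ with }\nu_1^{k-1}=\hat\mu_1^{k-1},
\]
where $\ell=\ell(j,k)$ and ties are broken lexicographically. It sets
$\hat\mu_k$ equal to the $k$th entry of the maximizer.

\emph{Relay processing:}
Relay $j$ sends $w_j\big(\bU(\hat\mu_1^{f(j)}),\bY_j\big)$, computed symbol
by symbol. If the sequence to be sent by the source or by a relay has energy
at least $n$, that node sends zeros instead. The power constraints
therefore always hold.

\emph{Error analysis:}
Fix $\mu_1^K$. Define $\bV_1,\ldots,\bV_N,\bV_D$ by applying \eqref{eq:V},
symbol by symbol, to the correct codewords $\bU(\mu_1^K)$ and the actual
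channel noise. These sequences do not involve any decoder, and together with
$\bU(\mu_1^K)$ they form $n$ i.i.d.\ copies of
$(U_1^K,V_1,\ldots,V_N,V_D)$. Consider the following events, where
$\ell=\ell(j,k)$.
\begin{itemize}
\item $E_0$: the codeword $\bU_K(\mu_1^K)$, or the sequence
$w_j\big(\bU(\mu_1^{f(j)}),\bV_j\big)$ for some relay $j$, has energy at
least $n$.
\item $E_{j,k}$, for $k\le f(j)$: some $\nu_1^\ell$ with
$\nu_1^{k-1}=\mu_1^{k-1}$ and $\nu_k\ne\mu_k$ satisfies
$p_j(\bV_j|\bU(\nu_1^\ell))\ge p_j(\bV_j|\bU(\mu_1^\ell))$.
\end{itemize}

Suppose that none of these events occurs. Then the source sends its
codeword, so $\bY_j=\bV_j$ at every relay. If the first $k-1$ decisions of
relay $j$ are correct, so is the $k$th, because $E_{j,k}$ does not occur.
By induction each relay recovers $\mu_1^{f(j)}$, and so it sends
$w_j\big(\bU(\mu_1^{f(j)}),\bV_j\big)$. Hence $\bY_D=\bV_D$, and by the
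same induction the destination recovers $\mu_1^K$.

By \eqref{eq:power} and the law of large numbers, $\Pr(E_0)\to0$. The event
$E_{j,k}$ involves at most $M_k\cdots M_\ell$ strings. By the choice of $J$,
this number is at most $2^{n\rho}$ for a fixed
$\rho<\I(U_k^\ell;V_j|U_1^{k-1})$ and all large $n$. For each such string,
the codewords at levels $k,\ldots,\ell$ lie off the correct path, since
$\nu_k\ne\mu_k$. Given $\bU(\mu_1^K)$ and the noise, which determine
$\bV_j$, these codewords are therefore distributed according to
$\prod_tP_{U_k^\ell|U_1^{k-1}}$ evaluated at $\bU(\mu_1^{k-1})$.
Lemma~\ref{lem:test}, with $A=U_1^{k-1}$, $B=U_k^\ell$, and $V=V_j$, gives
$\Pr(E_{j,k})\to0$.

There are at most $1+(N+1)K$ events, and by symmetry their probabilities do
not depend on $\mu_1^K$. So the probability of error, averaged over the
codebook, is at most some $\epsilon_n\to0$ for every $\mu_1^K$.

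\emph{Block transmission:}
Given a large code length $n'$, let $n=\lfloor n'/(J+1)\rfloor$. The source
sends $J$ strings in the first $J$ blocks of $n$ symbols. Each relay
forwards a block during the following one, as causality requires, and the
nodes are silent at all other times. As there is no direct link, these $J$
transmissions do not interfere. The number of available messages is
\[
(M_1\cdots M_K)^J\ge2^{(J+2)nR}\ge2^{n'R},
\]
because $n'<(J+1)(n+1)\le(J+2)n$ once $n\ge J+1$. Keep any
$\lfloor2^{n'R}\rfloor$ of them. Averaged over the codebook, each has
probability of error at most $J\epsilon_n$. Hence some codebook has average
probability of error at most $J\epsilon_n$, which tends to zero as
$n'\to\infty$.\hfill$\blacksquare$


\section{Proof of Lemma~\ref{lem:test}}
\label{app:test}

Let $p(v|a)=\int p(v|a,b)\,P_{B|A=a}(db)$ be the density of $V$ given $A$.
Given $(\bA,\bB,\bV)$, each $p(\bV|\bA,\bB_s)$ has mean $p(\bV|\bA)$. By
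Markov's inequality and the union bound, the conditional probability of the
event in the lemma is at most
\[
\min\left\{1,\;2^{n\rho}\frac{p(\bV|\bA)}{p(\bV|\bA,\bB)}\right\}
=\min\big\{1,\,2^{n(\rho-S_n)}\big\},
\qquad
S_n=\frac1n\sum_{t=1}^n\log_2
\frac{p(V[t]\,|\,A[t],B[t])}{p(V[t]\,|\,A[t])}.
\]
The terms of $S_n$ are i.i.d.\ with mean $\I(B;V|A)>\rho$. By the law of
large numbers, which also holds when this mean is $+\infty$, the bound tends
to zero in probability. Since it lies in $[0,1]$, its expectation also tends
to zero.\hfill$\blacksquare$


\end{document}
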